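# Partial data for the convection–diffusion equation without Carleman estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buisson recently proved that a time-dependent convection term and potential are determined, up to gauge, by the boundary flux measured near the part of the boundary illuminated from an exterior point. We give a short proof based on the maximum principle. A barrier argument shows that the flux produced by explicit exponential boundary data is governed, in the limit, by an ordinary differential equation on each chord of the domain. This gives line integrals of both coefficients, and an elementary moment argument finishes the proof. The same proof allows rougher coefficients and Dirichlet data supported near the shadowed part of the boundary.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded open set with $C^2$ boundary $\Gamma$ and outward unit normal $\nu$. Assume that $\mathbb R^n\setminus\Omega$ is connected. Put $I=(0,T)$, $Q=I\times\Omega$ and $\Sigma=I\times\Gamma$. As in [Bu], all functions are real-valued, and
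$$H^{r,s}(I\times X)=H^r(I;L^2(X))\cap L^2(I;H^s(X)).$$

Fix $x_0\in\mathbb R^n\setminus\overline\Omega$. The shadowed and illuminated parts of the boundary are
$$\Gamma_\pm(x_0)=\{x\in\Gamma:\ \pm(x-x_0)\cdot\nu(x)\ge0\}.$$
Let $U$ be any open neighbourhood of $\Gamma_-(x_0)$ in $\Gamma$.

For $A\in L^\infty(Q)^n$ and $q\in L^\infty(Q)$, write
$$L_{A,q}=\partial_t-\Delta+A\cdot\nabla+q .$$
It is classical [LSU, LM] that for $g\in H^{3/4,3/2}(\Sigma)$ with $g|_{t=0}=0$, the problem
$$L_{A,q}u=0\ \text{ in }Q,\qquad u|_\Sigma=g,\qquad u|_{t=0}=0 \tag{1}$$
has a unique solution $u\in H^{1,2}(Q)$. The partial Dirichlet-to-Neumann map is $\Lambda_{A,q}\,g=\partial_\nu u|_{I\times U}$.

With the subscript $b$ indicating bounded functions and derivatives, let
$$\mathcal A=\big(C_b(I;C^2(\overline\Omega))\cap C^1_b(I;C(\overline\Omega))\big)^n,$$
$$G=\big\{\varphi\in C^1_b(I;C(\overline\Omega))\cap C_b\big(I;C^1(\overline\Omega)\cap C^2_b(\Omega)\big):\ \varphi=\partial_\nu\varphi=0\text{ on }\Sigma\big\}.$$
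The gauge transformation associated with $\varphi\in G$ is
$$S_\varphi(A,q)=\big(A+2\nabla\varphi,\ q-(\partial_t\varphi-\Delta\varphi+|\nabla\varphi|^2+A\cdot\nabla\varphi)\big).$$
The product rule gives $L_{S_\varphi(A,q)}(e^\varphi u)=e^\varphi L_{A,q}u$. Multiplication by $e^\varphi$ preserves $H^{1,2}(Q)$, the zero initial value and the Cauchy data on $\Sigma$. Hence
$$\Lambda_{S_\varphi(A,q)}=\Lambda_{A,q}. \tag{2}$$

**Theorem 1** (Buisson [Bu, Theorem 2.1]). *Let $A_1,A_2\in\mathcal A$ and $q_1,q_2\in L^\infty(Q)$. If $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$ and $A_1=A_2$ on $\Sigma$, then $(A_2,q_2)=S_\varphi(A_1,q_1)$ for some $\varphi\in G$.*

### 1.2 Previous results

Uniqueness for a time-dependent potential goes back to Isakov [Is]. Choulli and Kian [ChK] treated partial data using Carleman estimates with linear weights. Caro and Kian [CaK] extended that method to rough convection terms. Senapati and Vashisth [SV] recovered both coefficients, up to gauge, from measurements on slightly more than half of the boundary. Possibly very small measurement sets were obtained by Fan and Duan [FD] for $A=0$, and by Purohit [P] for both coefficients, using a nonlinear Carleman weight.

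For an arbitrary exterior point $x_0$, Kian, Liimatainen and Lin [KLL] proved uniqueness when $A=0$, $q$ is smooth, $n\ge3$ and $\Omega$ is smooth and simply connected. To my knowledge, Theorem 1 is the best previous result in this geometry, and [Bu] contains its only previous proof. The subsequent papers [LP, ZDJ, Z] treat related problems on manifolds with additional initial and final data. They also rely on boundary Carleman estimates.

### 1.3 What is new

The contribution of this paper is a simpler proof of Theorem 1. The proof in [Bu] has four main ingredients:

1. forward and adjoint geometric optics solutions with phase $|x-y|$, controlled by a weighted energy estimate;
2. a boundary Carleman estimate with nonlinear weight, which controls the unmeasured flux;
3. an extension and approximation procedure for the convection terms;
4. two partial data theorems for the X-ray transform, due to Ilmavirta and Mönkkönen [IM1, IM2].

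We replace the first three by Lemma 3, which rests on one barrier function and serves for both coefficients. We need no Carleman estimate, adjoint solution or nonlinear phase, and we never differentiate a coefficient in deriving the line integrals. The case of the fourth ingredient that we need is proved in a few lines in Lemma 5.

The argument gives a stronger statement with no extra work. Fix $\chi\in C^\infty(\mathbb R^n)$ with no zero on $\Gamma_+(x_0)$, for example $\chi\equiv1$, and put
$$g_{\tau,\omega}(t,x)=t\,\chi(x)\,e^{\tau^2t-\tau\omega\cdot x},\qquad (t,x)\in\Sigma,\quad\tau\in\mathbb N,\quad\omega\in\mathbb S^{n-1}.$$

**Theorem 2.** *Let $A_1,A_2\in L^\infty(Q)^n$ and $q_1,q_2\in L^\infty(Q)$, and suppose that*
$$\Lambda_{A_1,q_1}\,g_{\tau,\omega}=\Lambda_{A_2,q_2}\,g_{\tau,\omega}\qquad\text{for all }\tau\in\mathbb N,\ \omega\in\mathbb S^{n-1}. \tag{3}$$

*(a) If $A_1=A_2$, then $q_1=q_2$.*

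*(b) If $A_2-A_1$ belongs to $\mathcal A$ and vanishes on $\Sigma$, then $(A_2,q_2)=S_\varphi(A_1,q_1)$ for some $\varphi\in G$.*

Part (b) contains Theorem 1, and part (a) contains [Bu, Theorem 2.2]. Only the difference $A_2-A_1$ needs regularity, and the inputs do not depend on the unknown coefficients. Moreover, $\chi$ may be supported in any neighbourhood of $\Gamma_+(x_0)$. Thus inputs and observations can be restricted simultaneously, which [Bu] mentions as a possible further application of its Carleman estimates.

### 1.4 Sources of the ideas

Exponentials with linear phase are standard in this subject [ChK, CaK]. That a vanishing viscosity limit retains its Dirichlet condition on the inflow boundary is classical in singular perturbation theory [Le, Ba, OR], as is the use of barriers to prove it. Our observation is that this fact can do the work of the Carleman estimate.

The statement of Lemma 5 is a special case of [IM1, IM2]. Its proof adapts the moment method for the divergent beam transform [HSSW] and uses John's differential operator [J]. The final reduction by a gauge transformation is the usual one [Su, Bu].

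## 2. The limit of the flux

Fix $\omega\in\mathbb S^{n-1}$ and bounded Borel coefficients $A,q$. Write $L=L_{A,q}$ and $\partial_\omega=\omega\cdot\nabla$. Direct computation gives
$$e^{-\tau^2t+\tau\omega\cdot x}\,L\,e^{\tau^2t-\tau\omega\cdot x}=P_\tau:=L+\tau J,\qquad J:=2\partial_\omega-\omega\cdot A .$$
Throughout, $\tau$ runs through all sufficiently large integers, and constants $C$ do not depend on $\tau$.

**The maximum principle.** If $w\in H^{1,2}(Q)$ satisfies $P_\tau w\ge0$ in $Q$, and $w\ge0$ on $\Sigma$ and at $t=0$, then $w\ge0$ in $Q$. No sign condition on the coefficients is needed. Indeed, multiplying by $w^-=\max(-w,0)$ and integrating over $\Omega$ gives
$$\frac{d}{dt}\|w^-\|_{L^2(\Omega)}^2\le C_\tau\|w^-\|_{L^2(\Omega)}^2,$$
so $w^-=0$ by Gronwall's inequality.

**Chords.** A *chord* is a connected component of $\Omega\cap(z+\mathbb R\omega)$, where $z\in\omega^\perp$. Oriented by $\omega$, it has an *entry point* and an *exit point*. The projection $\Gamma\to\omega^\perp$ has Jacobian $|\omega\cdot\nu|$. So the area formula [EG, §3.3] gives, for bounded Borel $k$,
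$$\int_\Gamma k\,|\omega\cdot\nu|\,d\sigma=\int_{\omega^\perp}\ \sum_{x\in\Gamma\cap(z+\mathbb R\omega)}k(x)\,dz. \tag{4}$$

Taking $k$ to be the indicator of $\{\omega\cdot\nu=0\}$ shows that almost every line parallel to $\omega$ is nowhere tangent to $\Gamma$. Such a line has finitely many chords. Their entry points are the points where the line meets $\{x\in\Gamma:\omega\cdot\nu<0\}$, and their exit points are those where it meets
$$\Gamma^\omega:=\{x\in\Gamma:\ \omega\cdot\nu(x)>0\}.$$

We say that a property holds *on almost every chord* if, for almost every $(t,z)\in I\times\omega^\perp$, it holds at time $t$ on all chords of $z+\mathbb R\omega$. By (4), a property that holds almost everywhere on $I\times\Gamma^\omega$ holds at the exit point of almost every chord.

**Lemma 3.** *Let $v_\tau\in H^{1,2}(Q)$ vanish on $\Sigma$ and at $t=0$. Suppose that $f_\tau:=\tau^{-1}P_\tau v_\tau$ is bounded in $L^\infty(Q)$ and converges weak-star to a bounded Borel function $f$. Define $v$ on each chord, up to its exit point, by the linear ordinary differential equation*
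$$Jv=f,\qquad v=0\ \text{ at the entry point}.$$
*Then $v_\tau$ is bounded in $L^\infty(Q)$ and converges weak-star to $v$. Moreover, for every $\zeta\in C_c^\infty(I\times\mathbb R^n)$,*
$$\lim_{\tau\to\infty}\frac1\tau\int_\Sigma\zeta\,\partial_\nu v_\tau\,d\sigma\,dt=-2\int_{I\times\Gamma^\omega}\zeta\,v\;\omega\cdot\nu\,d\sigma\,dt. \tag{5}$$

**Proof.** *Step 1: a barrier.* Let $\rho\in C^2(\mathbb R^n)$ be a defining function for $\Omega$. Thus $\rho>0$ in $\Omega$, while $\rho=0$ and $\nabla\rho=-|\nabla\rho|\,\nu\ne0$ on $\Gamma$. For $\varepsilon>0$ let
$$K_\varepsilon=\{x\in\Gamma:\ \omega\cdot\nu\le-\varepsilon\}.$$
Choose a smooth function $\eta\ge0$ on $\mathbb R^n$ that equals $0$ on $K_\varepsilon$ and $1$ on the disjoint compact set $\{x\in\Gamma:\omega\cdot\nu\ge0\}$. Then $h_0=\rho+\eta$ is nonnegative on $\overline\Omega$ and vanishes on $K_\varepsilon$.

Any zero of $h_0$ in $\overline\Omega$ lies on $\Gamma$, satisfies $\omega\cdot\nu<0$, and is a minimum point of $\eta$. At such a point,
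$$\partial_\omega h_0=-|\nabla\rho|\,\omega\cdot\nu>0.$$
Hence $h_0$ has a positive lower bound on the compact set $\{x\in\overline\Omega:\partial_\omega h_0\le0\}$. For large $\lambda$ there is therefore $c>0$ such that
$$J(e^{\lambda\omega\cdot x}h_0)\ \ge\ e^{\lambda\omega\cdot x}\big(2\partial_\omega h_0+(2\lambda-\|A\|_\infty)h_0\big)\ \ge\ c\qquad\text{in }Q .$$

Put $h_\varepsilon=2c^{-1}e^{\lambda\omega\cdot x}h_0$. Since $Jh_\varepsilon\ge2$ and $Lh_\varepsilon$ is bounded, $P_\tau h_\varepsilon\ge\tau$ for all $\tau$ beyond some $\tau_\varepsilon$. Let $M=\sup_\tau\|f_\tau\|_\infty$. The maximum principle, applied to $Mh_\varepsilon\pm v_\tau$, gives
$$|v_\tau|\le Mh_\varepsilon\quad\text{in }Q\qquad(\tau\ge\tau_\varepsilon). \tag{6}$$
In particular, $v_\tau$ is bounded in $L^\infty(Q)$.

*Step 2: integration by parts.* Multiply $P_\tau v_\tau=\tau f_\tau$ by $v_\tau$ and integrate over $Q$. We have $\int_Qv_\tau\partial_tv_\tau\ge0$ and $\int_Qv_\tau\partial_\omega v_\tau=0$. Since $v_\tau$ and $f_\tau$ are uniformly bounded,
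$$\|\nabla v_\tau\|_{L^2(Q)}^2\le C\tau+C\|\nabla v_\tau\|_{L^2(Q)},\qquad\text{so}\qquad\|\nabla v_\tau\|_{L^2(Q)}\le C\tau^{1/2}.$$
For $\zeta\in C_c^\infty(I\times\mathbb R^n)$, Green's formula now gives
$$\int_Q\zeta\,Lv_\tau+\int_\Sigma\zeta\,\partial_\nu v_\tau=\int_Q\big[(q\zeta-\partial_t\zeta)v_\tau+(\nabla\zeta+\zeta A)\cdot\nabla v_\tau\big]=O(\tau^{1/2}).$$
Substitute $Lv_\tau=\tau(f_\tau-Jv_\tau)$ and move $\partial_\omega$ onto $\zeta$, using $v_\tau|_\Sigma=0$. This yields
$$\frac1\tau\int_\Sigma\zeta\,\partial_\nu v_\tau=-\int_Q\big[\zeta\,(f_\tau+\omega\cdot A\,v_\tau)+2v_\tau\,\partial_\omega\zeta\big]+O(\tau^{-1/2}). \tag{7}$$

*Step 3: the limit.* Let $\tilde v$ be the weak-star limit of a subsequence of $v_\tau$. Taking $\zeta\in C_c^\infty(Q)$ in (7) shows that
$$2\partial_\omega\tilde v=f+\omega\cdot A\,\tilde v$$
in the sense of distributions. The right side is bounded. So, after a change on a null set, $\tilde v$ is Lipschitz and solves $J\tilde v=f$ on almost every chord.

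By (6), $|\tilde v|\le Mh_\varepsilon$ almost everywhere, for $\varepsilon=1,\frac12,\frac13,\dots$. The entry point of almost every chord lies in one of the corresponding sets $K_\varepsilon$, where the continuous function $h_\varepsilon$ vanishes. Thus $\tilde v$ tends to $0$ at the entry point, and $\tilde v=v$ by uniqueness for the ordinary differential equation. By weak-star compactness, the whole sequence converges to $v$.

The right side of (7) therefore tends to $-2\int_Q\partial_\omega(\zeta v)$. Integrating along each chord leaves only the value of $\zeta v$ at the exit point, and (4) gives (5). ∎

## 3. From boundary data to line integrals

Put $F=A_2-A_1$ and $V=q_2-q_1$, both extended by zero outside $Q$.

**Proposition 4.** *Let $A_j,q_j$ be bounded and satisfy (3). There is an open ball $B$ centred at $x_0$ and disjoint from $\overline\Omega$ such that, for every $\omega\in\mathbb S^{n-1}$,*
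$$\int_{\mathbb R}\omega\cdot F(t,y+s\omega)\,ds=0\qquad\text{for almost every }(t,y)\in I\times B. \tag{8}$$
*If $F=0$, then (8) also holds with $V$ in place of $\omega\cdot F$.*

**Proof.** Fix $\omega$, and let $L_j$, $J_j$, $P_{j,\tau}$ be the operators of Section 2 for $(A_j,q_j)$. Put $m(t,x)=t\chi(x)$. Write the solution of (1) with coefficients $(A_j,q_j)$ and data $g_{\tau,\omega}$ as $e^{\tau^2t-\tau\omega\cdot x}a_{j,\tau}$. Then $P_{j,\tau}a_{j,\tau}=0$, and $a_{j,\tau}=m$ on $\Sigma$ and at $t=0$. By (3),
$$\partial_\nu a_{1,\tau}=\partial_\nu a_{2,\tau}\qquad\text{on }I\times U. \tag{9}$$
Call a chord *observed* if its exit point lies in $U$ and $\chi\ne0$ at its entry point.

*Step 1: the convection term.* Apply Lemma 3 to $v_\tau=a_{j,\tau}-m$. Here
$$f_\tau=-J_jm-\tau^{-1}L_jm\ \longrightarrow\ -J_jm\qquad\text{in }L^\infty(Q).$$
So $a_{j,\tau}$ is bounded in $L^\infty(Q)$ and converges weak-star to the solution $b_j$ of $J_jb_j=0$ that equals $m$ at entry points. On the chord with entry point $p$,
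$$b_j(t,p+s\omega)=t\,\chi(p)\exp\Big(\frac12\int_0^s\omega\cdot A_j(t,p+r\omega)\,dr\Big). \tag{10}$$

Subtract the identities (5) for $j=1,2$, taking $\zeta|_\Sigma$ supported in $I\times U$. By (9), we obtain $b_1=b_2$ almost everywhere on $I\times(U\cap\Gamma^\omega)$. By (10), $\omega\cdot F$ has integral zero on almost every observed chord.

*Step 2: the potential.* Suppose that $F=0$, so that $J_1=J_2$ and $b_1=b_2=:b$. Apply Lemma 3, with the operator $P_{2,\tau}$, to $v_\tau=\tau(a_{1,\tau}-a_{2,\tau})$. Now
$$f_\tau=(P_{2,\tau}-P_{1,\tau})\,a_{1,\tau}=Va_{1,\tau},$$
which by Step 1 is bounded and converges weak-star to $Vb$. Since $J_2b=0$, the solution of $J_2v=Vb$ that vanishes at entry points is
$$v(t,p+s\omega)=\frac12\,b(t,p+s\omega)\int_0^sV(t,p+r\omega)\,dr .$$

By (5) and (9), $v=0$ almost everywhere on $I\times(U\cap\Gamma^\omega)$. By (10), $b\neq0$ at the exit point of an observed chord. Hence $V$ has integral zero on almost every observed chord.

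*Step 3: chords pointing towards $B$ are observed.* The function $(x-x_0)\cdot\nu(x)$ is positive on the compact set $\Gamma\setminus U$ and negative on the compact set $\Gamma\cap\{\chi=0\}$. Choose $B$ disjoint from $\overline\Omega$ and so small that $(x-y)\cdot\nu(x)$ has the same two properties for every $y\in B$.

Consider a line through $y\in B$ that is nowhere tangent to $\Gamma$, and orient any one of its chords towards $y$. At the exit point $(x-y)\cdot\nu(x)<0$, so that point lies in $U$. At the entry point $(x-y)\cdot\nu(x)>0$, so $\chi\ne0$ there.

Thus, if the line is parallel to $\omega$, each of its chords is observed for one of the directions $\pm\omega$. Apply Steps 1 and 2 to both directions and sum over the chords of the line. This proves both assertions. ∎

## 4. Lines through a ball

**Lemma 5.** *Let $B\subset\mathbb R^n$, $n\ge2$, be an open ball.*

*(a) If $f\in C_c^\infty(\mathbb R^n)$ vanishes on $B$ and $\int_{\mathbb R}f(y+s\theta)\,ds=0$ for all $y\in B$ and $\theta\ne0$, then $f=0$.*

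*(b) If $X\in C_c^\infty(\mathbb R^n)^n$ vanishes on $B$ and $\int_{\mathbb R}\theta\cdot X(y+s\theta)\,ds=0$ for all $y\in B$ and $\theta\ne0$, then $\partial_iX_j=\partial_jX_i$ for all $i,j$.*

**Proof.** (a) For $k\ge0$ put
$$\mu_k(y,\theta)=\int_{\mathbb R}s^{-k}f(y+s\theta)\,ds,\qquad y\in B,\quad\theta\in\mathbb R^n\setminus\{0\}.$$
The integrand vanishes near $s=0$, locally uniformly in $(y,\theta)$, so $\mu_k$ is smooth. Differentiating under the integral sign and rescaling $s$ give, respectively,
$$\nabla_\theta\,\mu_{k+1}=\nabla_y\,\mu_k,\qquad\mu_{k+1}(y,-2\theta)=-(-2)^k\mu_{k+1}(y,\theta).$$

Suppose that $\mu_k\equiv0$. Since $\mathbb R^n\setminus\{0\}$ is connected, the first identity shows that $\mu_{k+1}$ does not depend on $\theta$. Since $-(-2)^k\ne1$, the second then gives $\mu_{k+1}\equiv0$. By hypothesis $\mu_0\equiv0$, so every $\mu_k$ vanishes.

For fixed $(y,\theta)$, the function $s\mapsto f(y+s\theta)$ is supported in a compact subset of $\mathbb R\setminus\{0\}$ and is orthogonal to all polynomials in $1/s$. By the Weierstrass approximation theorem it is zero. The lines through $y$ cover $\mathbb R^n$, so $f=0$.

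(b) Apply $\partial_{y_i}\partial_{\theta_j}-\partial_{y_j}\partial_{\theta_i}$ to the hypothesis. The terms containing second derivatives of $X$ cancel, leaving
$$\int_{\mathbb R}(\partial_iX_j-\partial_jX_i)(y+s\theta)\,ds=0 .$$
Now use (a). ∎

## 5. Proof of Theorems 1 and 2

Let $B$ be the ball of Proposition 4, and let $B'$ be the concentric ball of half the radius. Let $F_\delta$ and $V_\delta$ be the standard mollifications of $F$ and $V$ in $(t,x)\in\mathbb R^{1+n}$, with $\delta$ smaller than the radius of $B'$. They are smooth, have compact support, and vanish on $\mathbb R\times B'$.

Convolution commutes with integration in the direction $\omega$. So (8) holds for $F_\delta$ at every $(t,y)\in\mathbb R\times B'$ and for every $\omega$. By rescaling $s$, the unit vector $\omega$ may be replaced by any $\theta\ne0$. When $F=0$, the same applies to the line integrals of $V_\delta$.

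**Proof of Theorem 2(a).** Here $F=0$. Lemma 5(a) gives $V_\delta(t,\cdot)=0$ for every $t$. Letting $\delta\to0$ gives $V=0$. ∎

**Proof of Theorem 2(b).** Since $A_2-A_1\in\mathcal A$ vanishes on $\Sigma$, its zero extension $F$ belongs to $C^1_b(I;C_b(\mathbb R^n))^n$. Define
$$\varphi(t,x)=\frac12\int_0^1F\big(t,x_0+s(x-x_0)\big)\cdot(x-x_0)\,ds, \tag{11}$$
and define $\varphi_\delta$ from $F_\delta$ by the same formula.

By Lemma 5(b), $F_\delta(t,\cdot)$ is curl-free, so $2\nabla\varphi_\delta=F_\delta$ by the Poincaré lemma. As $\delta\to0$, we have $F_\delta\to F$ and $\varphi_\delta\to\varphi$ locally uniformly on $I\times\mathbb R^n$. Hence $\varphi(t,\cdot)\in C^1(\mathbb R^n)$ and
$$2\nabla\varphi=F. \tag{12}$$

The set $\mathbb R^n\setminus\Omega$ is a connected $C^2$ manifold with boundary, and $\nabla\varphi$ vanishes on it. Since $\varphi(t,x_0)=0$, so does $\varphi$. In particular $\varphi=\partial_\nu\varphi=0$ on $\Sigma$. Formula (11) gives $\varphi\in C^1_b(I;C(\overline\Omega))$. Formula (12), together with $A_2-A_1\in\mathcal A$, gives $\varphi\in C_b(I;C^1(\overline\Omega)\cap C^2_b(\Omega))$. Thus $\varphi\in G$.

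By (12), $S_\varphi(A_1,q_1)=(A_2,\tilde q)$ for some $\tilde q\in L^\infty(Q)$. By (2), the pairs $(A_2,\tilde q)$ and $(A_2,q_2)$ satisfy (3). Part (a) gives $\tilde q=q_2$, that is,
$$(A_2,q_2)=S_\varphi(A_1,q_1).$$
This proves Theorem 2(b), and with it Theorem 1. ∎
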